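\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\kcyc}{k_{\rm cyc}}
\newcommand{\ki}{k_\infty}
\newcommand{\kt}{\widetilde{k}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}

\begin{document}

\begin{center}
{\Large A short proof of the classification of CM-fields\\[3pt]
with trivial unramified Iwasawa module\\[3pt]
over the maximal multiple $\Zp$-extension}
\end{center}
\begin{center}
Claude\\
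Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be a CM-field in which an odd prime $p$ splits completely, and let $\kt$ be the
compositum of its $\Zp$-extensions. Under Leopoldt's conjecture, Okano classified the fields
$k$ for which the unramified Iwasawa module $X(\kt)$ vanishes. We deduce the whole
classification from one statement about generators of an exterior square. For non-Galois $k$,
the original statement needs three amendments. We prove the amended theorem and show by
examples that each amendment is unavoidable.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$. For an algebraic extension $K$ of $\Q$, write $L(K)$ for its maximal
unramified abelian pro-$p$ extension, and put $X(K)=\Gal(L(K)/K)$. If $\kt$ is the compositum
of all $\Zp$-extensions of a number field $k$, then Greenberg \cite{Gr} predicts that $X(\kt)$
is pseudo-null. We are concerned with the extreme case $X(\kt)=0$.

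Suppose that $k$ is a CM-field in which $p$ splits completely. Fujii \cite[Lemma 3.9]{Fu} and
Jaulent \cite[Th\'eor\`eme 10]{Ja} showed that $X(\kt)=0$ forces $[k:\Q]\le 6$, by mapping a
projective limit of unit groups onto an exterior square. Okano \cite{Ok} then gave necessary
and sufficient conditions in each degree. He parametrizes the decomposition groups using the
Galois group of the normal closure of $k$. Sufficiency then comes from central class field
theory, and necessity from anticyclotomic $\Zp$-extensions constructed case by case.

The work closest to ours is that of Mizusawa and Okano \cite{MO}. From a Koch type presentation
due to Salle \cite{Sa} and to El Habibi and Mizusawa \cite{EM}, they obtain a presentation
matrix for the coinvariants of $X(\kt)$, whose entries are rational expressions in $p$-adic
logarithms. For CM-fields they quote the cyclicity of the $p$-class group from \cite{Ok}, and
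study the matrix according to the degree and to the rank of that group.

We start from the same presentation, in a coordinate-free form that needs no linking numbers,
and we include its proof. The simplification comes from adding and subtracting the relations
attached to two conjugate primes. This splits the problem in two. One half says that the
cyclotomic Iwasawa module is as small as possible. The other says that $n=[k:\Q]/2$ elements
$x_i\wedge u_i$ generate the exterior square of $\Zp^{\,n}$. The bound on the degree, the
cyclicity of the $p$-class group and Okano's splitting conditions can all be read off from this.

\subsection{Main theorems}

Until the end of \S\ref{sec6}, $k$ is a CM-field of degree $2n$ in which $p$ splits completely,
and Leopoldt's conjecture is assumed for $k$ and $p$. We write $k^+$ for its maximal real
subfield, $\kcyc$ for its cyclotomic $\Zp$-extension and $A(k)$ for its $p$-class group. For a
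$\Zp$-extension $\ki/k$, let $X'(\ki)$ be the quotient of $X(\ki)$ by the decomposition groups
of the primes above $p$. The first theorem is proved in \cite[Theorem 1.1.1]{Ok} for $\kcyc$ and
for certain anticyclotomic extensions.

\begin{thm}\label{thmA}
If $X(\kt)=0$, then $X'(\ki)=0$ for every $\Zp$-extension $\ki$ of $k$.
\end{thm}

By a \emph{numbering} we mean a way of writing
$(p)=\p_1\overline{\p}_1\cdots\p_n\overline{\p}_n$, where the bar is complex conjugation. Let
$M$ be the maximal abelian pro-$p$ extension of $k$ unramified outside $p$. Let $M_i$ be the
largest subextension of $M/k$ in which $\p_i$ and $\overline{\p}_i$ split completely; this is
$M_p^{T_i}(k)$ in \cite{Ok}. The second theorem is the classification.

\begin{thm}\label{thmB}
If $X(\kt)=0$, then $[k:\Q]\le 6$. Consider the conditions
\begin{itemize}
\item[\rm(i)] $A(k)$ is cyclic, possibly trivial;
\item[\rm(ii)] $X(\kcyc)\simeq\Zp^{\,n}$; equivalently, $L(\kcyc)=\kt$.
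\end{itemize}
Then we have the following.
\begin{itemize}
\item[\rm(I)] For $[k:\Q]=2$, the vanishing of $X(\kt)$ is equivalent to {\rm(ii)}.
\item[\rm(II)] For $[k:\Q]=4$, it is equivalent to {\rm(i)}, {\rm(ii)} and the validity, for
some numbering, of
\begin{itemize}
\item[\rm(iii)] $M_1=k$.
\end{itemize}
\item[\rm(III)] For $[k:\Q]=6$, it is equivalent to {\rm(i)}, {\rm(ii)} and the validity, for
every numbering, of
\begin{itemize}
\item[\rm(iii)] there is only one prime above $\p_3$ in $M_1M_2$.
\end{itemize}
If $M_1\cap M_2=k$ for one numbering, it is enough to test that numbering.
\end{itemize}
If $k/\Q$ is Galois, then {\rm(iii)} does not depend on the numbering, and in case {\rm(II)} it
follows from {\rm(ii)} whenever $A(k)$ is cyclic and nontrivial.
\end{thm}

\begin{rem}\label{amend}
For Galois $k$, this is exactly \cite[Theorem 1.1.3]{Ok}. That theorem, however, uses a single
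unspecified numbering and asserts the last clause for all quartic $k$. In that form it is false
for non-Galois fields, and our statement differs from it only at the points where it fails:
\begin{itemize}
\item in (II), $X(\kt)=0$ does not imply (iii) for a prescribed numbering (Example \ref{eg1});
\item the last clause can fail for all numberings at once (Example \ref{eg2});
\item in (III), conditions (i), (ii) and (iii) for one numbering do not imply $X(\kt)=0$
(Example \ref{eg3}).
\end{itemize}
The cause is that \cite[Lemmas 3.1.2 and 4.1.3]{Ok} let an automorphism of the normal closure
act on $\Gal(\kt/k)$ and permute the decomposition groups, even when it does not preserve $k$.
Example \ref{eg1} shows that such an action need not exist.
\end{rem}

\subsection{Organization of the paper}

In \S\ref{prelim} we prove the exterior square criterion and deduce Theorem \ref{thmA}, the
bound on the degree, the necessity of (i) and (ii), and case (I). Cases (II) and (III) are
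settled in \S\ref{sec4} and \S\ref{sec6}. The examples in \S\ref{examples} only justify
Remark \ref{amend}; the proofs of the theorems do not use them.

\section{Preliminaries and the proof of Theorem \ref{thmA}}\label{prelim}

\subsection{Notation}

We write $V=\Gal(\kt/k)\simeq\Zp^{\,n+1}$ additively, and use $\langle\ \rangle$ for
$\Zp$-spans. Complex conjugation decomposes $V$ into eigenspaces $V^+\oplus V^-$. Since $k^+$
has only one $\Zp$-extension, the fixed field of $V^-$ is $\kcyc$. Put
\[
Y=V^-=\Gal(\kt/\kcyc)\simeq\Zp^{\,n}.
\]
Fix a primitive root $g$ modulo $p^2$, so that $p$ and $g$ generate $\Qp^\times$ topologically.
On $\kcyc$, the local Artin symbol of $p$ at $\p_i$ is trivial, and that of $g$ is a generator
independent of $i$. Hence the symbols of $p$ and $g$ in $V$ have the form
\begin{equation}\label{symbols}
x_i,\ \ \gamma+u_i\quad\text{at }\p_i,
\qquad\qquad
-x_i,\ \ \gamma-u_i\quad\text{at }\overline{\p}_i,
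\end{equation}
where $x_i,u_i\in Y$ and $V^+=\langle\gamma\rangle$. At each prime, the two elements generate
the decomposition group and the second generates the inertia group. Put
$W_i=\langle x_i,u_i\rangle$. Since $p$ is odd, the decomposition groups of $\p_i$ and
$\overline{\p}_i$ together generate $V^+\oplus W_i$. Thus, if $M=\kt$, then
\begin{equation}\label{dictionary}
\Gal(M_i/k)\simeq Y/W_i,\qquad A(k)\simeq Y/\langle u_1,\dots,u_n\rangle .
\end{equation}

The following lemma is well known; compare \cite[Lemme 4]{Ja}.

\begin{lem}\label{local}
Let $K/k$ be a Galois pro-$p$ extension, unramified outside $p$ and containing $\kcyc$. Then
$K/\kcyc$ is unramified if and only if the decomposition groups above $p$ in $\Gal(K/k)$ are
abelian.
\end{lem}

\begin{proof}
The completions of $k$ above $p$ are equal to $\Qp$. By local class field theory, the maximal
abelian pro-$p$ extension of $\Qp$ is the compositum of its cyclotomic and its unramified
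$\Zp$-extension. This compositum is also the maximal unramified pro-$p$ extension of the
cyclotomic one.
\end{proof}

In particular $\kt\subset M\subset L(\kcyc)\subset L(\kt)$. So $X(\kcyc)$ surjects onto
$Y\simeq\Zp^{\,n}$. This shows that the two forms of (ii) are equivalent, and that
$\Gal(\kcyc/k)$ acts trivially on $X(\kcyc)$ when they hold. The same inclusions give
\begin{equation}\label{chain}
X(\kt)=0\ \Longrightarrow\ \text{(ii)}\ \Longrightarrow\ M=\kt .
\end{equation}

\subsection{A criterion in the exterior square}

Let $F$ be the Galois group of the maximal pro-$p$ extension of $k$ unramified outside $p$.
Besides class field theory, we use one classical arithmetic fact, which goes back to
Shafarevich (see \cite{MN}):
\begin{equation}\label{free}
\text{if $\Gal(M/k)\simeq\Zp^{\,n+1}$, then $F$ is a free pro-$p$ group of rank $n+1$.}
\end{equation}
Indeed, by the Euler characteristic formula, a minimal presentation of $F$ has $n+1$ more
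generators than relations.

For a pro-$p$ group $P$, let $P_2=[P,P]$ and $P_3=[P_2,P]$ be the closed commutator subgroups.
Since $P$ is pronilpotent, it is abelian if and only if $P_2=P_3$.

\begin{prop}\label{key}
Suppose that $M=\kt$.
\begin{itemize}
\item[\rm(a)] Condition {\rm(ii)} holds if and only if $x_1,\dots,x_n$ generate $Y$.
\item[\rm(b)] $X(\kt)=0$ if and only if {\rm(ii)} holds and
\begin{equation}\label{star}
x_1\wedge u_1,\ \dots,\ x_n\wedge u_n\ \text{ generate }\ \ext Y. \tag{$*$}
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal L$ be the maximal unramified pro-$p$ extension of $\kcyc$, which is also that of
$\kt$, and let $G=\Gal(\mathcal L/k)$. For each of the $2n$ primes above $p$, fix a
decomposition group in $F$. By local class field theory and Burnside's basis theorem, it is
generated by lifts of the Artin symbols of $p$ and $g$. By Lemma \ref{local}, $G$ is the
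quotient of $F$ by the closed normal subgroup generated by the commutators of these $2n$ pairs.

By \eqref{free}, $F$ is free with abelianization $V$, so the commutator identifies $\ext V$
with $F_2/F_3$. In view of \eqref{symbols},
\begin{equation}\label{G2G3}
G_2/G_3\simeq \ext V\big/
\big\langle\, x_i\wedge(\gamma+u_i),\ \ x_i\wedge(\gamma-u_i)\ :\ 1\le i\le n\,\big\rangle .
\end{equation}
Taking sums and differences, we may replace these relations by $x_i\wedge\gamma$ and
$x_i\wedge u_i$. Since $\ext V=(Y\wedge\gamma)\oplus\ext Y$, we obtain
\begin{equation}\label{split}
G_2/G_3\ \simeq\ \frac{Y}{\langle x_1,\dots,x_n\rangle}\ \oplus\
\frac{\ext Y}{\langle x_1\wedge u_1,\dots,x_n\wedge u_n\rangle}.
\end{equation}

The subgroup $H=\Gal(\mathcal L/\kcyc)$ has image $Y$ in $V$. So the image of $[H,H]$ in
$G_2/G_3$ is the second summand, and the first summand is $P_2/P_3$ for
$P=G/[H,H]=\Gal(L(\kcyc)/k)$. As $M=\kt$, condition (ii) says that $P$ is abelian. This
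proves (a).

Finally, $X(\kt)$ is the abelianization of $G_2=\Gal(\mathcal L/\kt)$. It vanishes if and only
if $G$ is abelian, that is, if and only if both summands in \eqref{split} vanish. This
proves (b).
\end{proof}

\begin{rem}
Formula \eqref{G2G3} is the coordinate-free form of the presentation in
\cite[Theorem 1.1]{MO}. Its right-hand side is the expression of Tate and Razar \cite{Ra} for
Scholz's number knot, which is the tool used in \cite{Ok} for sufficiency.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\chi\colon V\to\Zp$ be a surjection whose kernel fixes $\ki$, and let $D$ run over the
decomposition groups above $p$ in $V$. Since $X(\kt)=0$, we have $L(\ki)\subset\kt$. Hence
$X'(\ki)$ is a quotient of $\Ker\chi/\sum_D(D\cap\Ker\chi)$. By \eqref{chain} and
\eqref{G2G3}, $\ext V=\sum_D D\wedge D$. The map $a\wedge b\mapsto\chi(a)b-\chi(b)a$ sends
$\ext V$ onto $\Ker\chi$, and sends $D\wedge D$ into $D\cap\Ker\chi$. So $X'(\ki)=0$.
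\end{proof}

\subsection{Reduction to degrees $4$ and $6$}

Suppose that $X(\kt)=0$. Then (ii) and \eqref{star} hold, by \eqref{chain} and
Proposition \ref{key}. Counting generators in \eqref{star} gives $\binom n2\le n$, that is,
$[k:\Q]\le 6$. By \eqref{dictionary}, the surjection $\ext Y\to\ext(A(k)/pA(k))$ kills every
$x_i\wedge u_i$. Its target is therefore zero, which is (i).

For $n=1$, condition \eqref{star} is empty, and (I) follows. It remains to compare
\eqref{star} with (iii) for $n=2,3$. In doing so we assume (ii), so that $M=\kt$ and
$x_1,\dots,x_n$ is a basis of $Y$.

Note that (iii) depends only on the choice of $\p_1$ in case (II), and only on that of $\p_3$
in case (III). If $k/\Q$ is Galois, then all primes above $p$ are conjugate, so the numbering
is irrelevant.

\section{The case of degree $4$}\label{sec4}

Here $\ext Y\simeq\Zp$. So \eqref{star} holds if and only if one of the $x_i\wedge u_i$ is a
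generator, that is, if and only if $W_i=Y$ for some $i$. By \eqref{dictionary}, this means
$M_i=k$ for some $i$, which proves (II).

For the last clause of the theorem, suppose that $k/\Q$ is Galois and that (iii) fails. Then
$u_1\equiv ax_1\pmod{pY}$ for some $a\in\Zp$. The automorphism of $k$ taking $\p_1$ to $\p_2$
acts on $Y$ and takes $x_1,u_1$ to $x_2,u_2$. Hence $u_2\equiv ax_2\pmod{pY}$ as well. It
follows that $A(k)/pA(k)\simeq Y/(aY+pY)$ has dimension $0$ or $2$, so $A(k)$ is not a
nontrivial cyclic group.

\section{The case of degree $6$}\label{sec6}

We have $\Gal(M_1M_2/k)\simeq Y/(W_1\cap W_2)$, and the decomposition group of $\p_3$ in it is
the image of $W_3$. So (iii) says that $(W_1\cap W_2)+W_3=Y$. Likewise, $M_1\cap M_2=k$ says
that $W_1+W_2=Y$. The next lemma therefore gives (III) and finishes the proof of
Theorem \ref{thmB}.

\begin{lem}\label{CRT}
For $n=3$, each of the following is equivalent to \eqref{star}.
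\begin{itemize}
\item[\rm(a)] The natural map $Y\to Y/W_1\oplus Y/W_2\oplus Y/W_3$ is surjective.
\item[\rm(b)] $(W_i\cap W_j)+W_l=Y$ whenever $\{i,j,l\}=\{1,2,3\}$.
\item[\rm(c)] $W_1+W_2=Y$ and $(W_1\cap W_2)+W_3=Y$.
\end{itemize}
\end{lem}

\begin{proof}
The equality in (b) says that the image of the map in (a) contains the summand $Y/W_l$. The
equality $W_1+W_2=Y$ says that this image projects onto $Y/W_1\oplus Y/W_2$. So (a), (b) and
(c) are equivalent.

The determinant identifies $\ext Y$ with the dual of $Y$, and $x_i\wedge u_i$ with the linear
form $\varphi_i=\det(x_i,u_i,\,\cdot\,)$. Thus \eqref{star} says that
$\varphi=(\varphi_1,\varphi_2,\varphi_3)\colon Y\to\Zp^{\,3}$ is surjective. Each of
\eqref{star} and (a) forces $x_i$ and $u_i$ to be independent modulo $p$ for all $i$. For
\eqref{star} this is clear. For (a) it holds because the three nonzero spaces $Y/(W_i+pY)$ have
total dimension at most $3$. We may therefore assume this independence. Then $x_i,u_i$ extend
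to a basis of $Y$, so $\varphi_i$ induces an isomorphism $Y/W_i\simeq\Zp$, and the map in (a)
becomes $\varphi$.
\end{proof}

\section{Examples}\label{examples}

We now give the three fields announced in Remark \ref{amend}, with enough data to check them by
hand. Let $p=3$ and $g=2$. Let $k$ be a CM-field of degree $2n$ in which $3$ splits completely;
Leopoldt's conjecture will be verified, not assumed.

For $y\in k^\times$, write $y=\pm3^{v_i(y)}(-2)^{\ell_i(y)}$ in $k_{\p_i}=\Q_3$, with
$\ell_i(y)\in\Z_3$, and put $v=(v_i)_i$ and $\ell=(\ell_i)_i$. The unit part of $y$ modulo
$3^{m+1}$ determines $\ell_i(y)$ modulo $3^m$. Define $x_i,u_i\in\Gal(M/k)^-$ as the minus
components of the Artin symbols of $3$ and $2$ at $\p_i$. If $\alpha/\overline\alpha$ is a unit
outside $3$, then Artin reciprocity gives
\begin{equation}\label{recip}
\sum_{i=1}^n\big(v_i(\alpha/\overline\alpha)\,x_i+\ell_i(\alpha/\overline\alpha)\,u_i\big)=0 .
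\end{equation}
For a number field $K$, let $A'(K)$ be the $3$-part of its class group modulo the classes of
the primes above $3$.

\begin{lem}\label{test}
Leopoldt's conjecture and {\rm(ii)} hold under the following assumptions.
\begin{itemize}
\item[\rm(a)] $k^+$ has class number $1$, and has $n-1$ units whose vectors $\ell$ are
independent modulo $3$.
\item[\rm(b)] $A'(k)^-=0$.
\item[\rm(c)] There are $n$ relations \eqref{recip} whose vectors
$\ell(\alpha/\overline\alpha)$ are independent modulo $3$.
\end{itemize}
\end{lem}

\begin{proof}
By (a) and class field theory for $k^+$, the group $\Gal(M/k)^+$ is procyclic. By (b),
$\Gal(M/k)^-$ is generated by the $x_i$ and $u_i$, and by (c) the $x_i$ suffice. So $\Gal(M/k)$
has $n+1$ generators. Its rank is at least $n+1$, so it is isomorphic to $\Z_3^{\,n+1}$. Now
apply Proposition \ref{key}(a).
\end{proof}

\subsection{Two quartic fields}

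In both examples $k^+$ has class number $1$. Hence primes that are inert in $k/k^+$ are
principal, and conjugate primes of $k$ have inverse classes.

\begin{eg}\label{eg1}
Let $\omega=(1+\sqrt{13})/2$ and $k=\Q(\omega,\theta)$, where
$\theta^2-\omega\theta+\omega+5=0$. The relative discriminant $-17-3\omega$ is totally negative
and has prime norm $313$. Define $\p_1$ and $\p_2$ by the $3$-adic embeddings with
\[
(\omega,\theta)\equiv(114,8)\quad\text{and}\quad(\omega,\theta)\equiv(130,216)\pmod{3^5}.
\]
The unit $1+\omega$ gives (a). The Minkowski bound of $k$ is below $35$. Apart from those
above $3$, four primes of $k^+$ below this bound split in $k$, of norms $4$, $13$, $17$ and
$23$. The elements $\theta-1$, $\theta-4$, $\theta+\omega-2$ and $\theta-2$ have absolute norms
$4\cdot3^2$, $13\cdot3^3$, $17\cdot3^2$ and $23\cdot3$. This gives (b). For (c) we use
\[
\begin{array}{c|c|c|c}
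\alpha&\alpha\overline\alpha&v(\alpha/\overline\alpha)&\ell(\alpha/\overline\alpha)\bmod 3\\
\hline
\theta&\omega+5&(0,3)&(2,1)\\
\theta+2&3\omega^2&(-3,-1)&(1,1)
\end{array}
\]
By \eqref{recip}, $u_1\equiv u_2\equiv-x_2\pmod{3Y}$. Hence $W_1=Y$ and $W_2\ne Y$. So
$X(\kt)=0$, although $M_2\ne k$.
\end{eg}

\begin{eg}\label{eg2}
Let $r=\sqrt7$ and $k=\Q(r,\theta)$, where $\theta^2-r\theta+3r+12=0$. The relative
discriminant $-41-12r$ is totally negative and has prime norm $673$. Define $\p_1$ and $\p_2$ by
\[
(r,\theta)\equiv(175,96)\quad\text{and}\quad(r,\theta)\equiv(68,189)\pmod{3^5}.
\]
The unit $8+3r$ gives (a). The Minkowski bound of $k$ is below $111$. Apart from those
above $3$, the primes of $k^+$ below this bound that split in $k$ are one each of norm $7$,
$19$, $31$, $47$, $59$, $109$ and two each of norm $37$, $53$, $83$. The following table
accounts for all of them, and so gives (b). In it, $\nu=N_{k/k^+}(\theta+t)$, and $m$ is the
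prime-to-$3$ part of $N_{k^+/\Q}(\nu)$.
\[
\begin{array}{c|c|c||c|c|c||c|c|c}
t&\nu&m&t&\nu&m&t&\nu&m\\ \hline
3&21+6r&7&r+5&51+18r&37&r-5&51-12r&59\\
1&13+4r&19&-1&13+2r&47&-2&16+r&83\\
r-2&30-3r&31&r+1&27+6r&53&-6&48-3r&83\\
r+2&30+9r&37&7&61+10r&19\cdot53&2r+8&118+43r&109
\end{array}
\]
For (c) we use
\[
\begin{array}{c|c|c|c}
\alpha&\alpha\overline\alpha&v(\alpha/\overline\alpha)&\ell(\alpha/\overline\alpha)\bmod 3\\
\hline
\theta&3r+12&(1,3)&(1,2)\\
\theta+r-1&27&(3,-3)&(0,1)
\end{array}
\]
By \eqref{recip}, $u_1\equiv-x_1$ and $u_2\equiv0\pmod{3Y}$. So (ii) holds, and $A(k)$ is
cyclic and nontrivial. But neither $W_1$ nor $W_2$ equals $Y$. Thus (iii) fails for every
numbering, and $X(\kt)\ne0$.
\end{eg}

\subsection{A sextic field}

\begin{eg}\label{eg3}
Let $k=\Q(w,s)$, where $s=\sqrt{-2}$ and $w$ is a root of $f(t)=t^3-16t-18$. This polynomial is
Eisenstein at $2$ and has discriminant $4\cdot1909=4\cdot23\cdot83$, so $\Z[w]$ is the ring of
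integers of $k^+$. Define $\p_1,\p_2,\p_3$ by $s\equiv508$ and $w\equiv202,\,437,\,90$
modulo $3^6$, respectively.

\emph{Assumption} (a). The Minkowski bound of $k^+$ is below $20$. The primes below it are the
three above $3$ and one each of norm $2$, $7$, $11$, $13$, $17$. They are principal, because
$f$ takes the values $3,6,-3,-33,-42,-39,102$ at $t=-3,-2,-1,1,2,3,6$. The elements
\[
\varepsilon=\frac{w-5}{(w+1)^3},\qquad \eta=\frac{w(w+1)^2}{(w+4)(w+3)^2}
\]
are units, with $\ell_1(\varepsilon)\equiv0$, $\ell_3(\varepsilon)\equiv2$ and
$\ell_1(\eta)\equiv1\pmod3$.

\emph{Assumption} (b). The normal closure $N=k(\sqrt{1909})$ of $k$ is a cyclic cubic extension
of $B=\Q(s,\sqrt{1909})$, unramified outside $2$ and split above $3$. Suppose that
$A'(k)^-\ne0$. Since $[N:k]=2$, we have $A'(N)^-\ne0$, so its group $C$ of
$\Gal(N/B)$-coinvariants is nonzero. The class field $E/N$ of $C$ is abelian over $B$, since
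$N/B$ is cyclic, and $\Gal(E/B)^-=C$. The prime of $B$ above $2$ is fixed by complex
conjugation, and its inertia group meets $C$ trivially. So this inertia group lies in
$\Gal(E/B)^+$. The fixed field of $\Gal(E/B)^+$ is therefore unramified over $B$ and split
above $3$. Hence
\[
0\ne A'(B)^-\simeq A'(\Q(\sqrt{-2}))\oplus A'(\Q(\sqrt{-3818})).
\]
The first summand is zero. There are $60$ reduced forms of discriminant $-4\cdot3818$, four of
them ambiguous, so $\Q(\sqrt{-3818})$ has class group $(\Z/2\Z)^2\times\Z/15\Z$. Since
$50^2+3818=3^5\cdot26$, the fifth power of a prime above $3$ corresponds to a reduced form
$(26,\pm4,147)$. This form is not ambiguous, so its order is divisible by $3$. Thus the second
summand is zero too, a contradiction.

\emph{Assumption} (c). We use
\[
\begin{array}{c|c|c}
\alpha&v(\alpha/\overline\alpha)&\ell(\alpha/\overline\alpha)\bmod 9\\ \hline
1-s&(1,1,1)&(5,5,5)\\
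w-s&(2,-3,0)&(4,3,6)\\
(w-s+2)(w-s-4)&(0,2,-4)&(7,0,1)
\end{array}
\]
Here $f(s)=-18(1+s)$, $f(s-2)=6(3-s)$ and $f(s+4)=6(5s-7)$. So, outside $3$, these elements
involve only the unique prime above $2$ and, once each in the last row, the two conjugate
primes given by $(w,s)\equiv(1,\pm3)\pmod{11}$. Each $\alpha/\overline\alpha$ is therefore a
unit outside $3$.

Thus Lemma \ref{test} applies. Solving \eqref{recip}, we find
\[
u_1\equiv7x_1+6x_2+3x_3,\qquad u_2\equiv4x_1+3x_3,\qquad u_3\equiv5x_1+x_2+x_3\pmod{9Y}.
\]
By \eqref{dictionary}, $A(k)$ is cyclic. The $x_3$-coordinates of $u_1$ and $u_2$ both have
valuation $1$. So $u_2-cu_1=ax_1+bx_2$ for some $a,b,c\in\Z_3$, and then $3\mid b$. The element
$u_2-bx_2=cu_1+ax_1$ lies in $W_1\cap W_2$ and is congruent to $x_1$ modulo $3Y$. Together with
$x_3$ and $u_3$, it generates $Y$. Hence (i), (ii) and (iii) hold for this numbering.
Nevertheless $x_1\wedge u_1\equiv0\pmod3$, so \eqref{star} fails and $X(\kt)\ne0$.
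\end{eg}

\end{document}
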